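\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.12in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{Nearly Longest North-East Lattice Paths\\ without $k$ Collinear Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Write $A(k)$ for the greatest length of a north-east lattice path with no $k$ vertices on a line. Korsky (2026) proved that
\[
\exp\left(\Omega(k^{1/3})\right)\le A(k)\le\exp\left(O(k^2)\right).
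\]
We raise the lower bound to
\[
A(k)\ge\exp\left(\frac{k^2}{(\log k)^{O(1)}}\right),
\]
and thereby determine the exponent: $\log A(k)=k^{2-o(1)}$.
\end{abstract}

\section{Introduction}

A north-east lattice path starts at the origin of $\Z^2$ and moves only by $(1,0)$ and $(0,1)$. Let $A(k)$ be the greatest number of moves such a path can make without visiting $k$ points of one line. We determine $\log A(k)$ up to a power of $\log k$.

The finiteness of $A(k)$ was posed as a problem by Brown \cite{Brown} and established in Montgomery's solution \cite{Montgomery}. Gerver and Ramsey \cite{GR} obtained $\log A(k)=O(k^4)$, and Gerver \cite{Gerver} constructed paths showing that $\log A(k)=\Omega((\log k)^2)$. The best previous bounds are due to Korsky \cite{Korsky}, who proved that
\begin{equation}\label{eq:korsky}
\Omega(k^{1/3})\le\log A(k)\le\left(\frac2e+o(1)\right)(k-1)^2 .
\end{equation}

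Small cases have been computed by Barnoff and Bright \cite{BB}, and Pomerance \cite{Pomerance} extended the finiteness theorem to walks whose steps are bounded on average. In three dimensions an infinite walk can have boundedly many points on every line \cite{GR,Lidbetter}; see \cite{CK,CKS} for recent progress there.

Our main result shows that the exponent in the upper bound of \eqref{eq:korsky} is the correct one.

\begin{theorem}[Lower bound]\label{thm:main}
There is an absolute constant $C$ such that, for all large $k$,
\[
\log A(k)\ge\frac{k^2}{(\log k)^C}.
\]
Together with \eqref{eq:korsky}, this gives $\log A(k)=k^{2-o(1)}$.
\end{theorem}

We do not decide whether the power of $\log k$ can be removed. By \eqref{eq:korsky}, every path with $n$ moves has $\Omega(\sqrt{\log n})$ collinear vertices. A single infinite path nearly attains this for all $n$.

\begin{corollary}[Infinite paths]\label{cor:infinite}
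There is an infinite north-east path such that, for all large $n$, no line contains more than $\sqrt{\log n}\,(\log\log n)^{O(1)}$ of its first $n$ vertices.
\end{corollary}

Theorem \ref{thm:main} is deduced from a statement about projections of Lipschitz graphs. Here $|\cdot|$ denotes Lebesgue measure, and denominators are taken in lowest terms.

\begin{theorem}[Projection bound]\label{thm:proj}
There is an absolute constant $C_1$ with the following property. For every sufficiently large $\kappa$ and every $c\in[0,1]$ there is a continuous piecewise linear $f\colon[0,1]\to\R$, with $f(0)=0$, $f(1)=c$ and $|f'-c|\le1/100$, such that
\[
\bigl|\{t:f(t)-rt\in I\}\bigr|\le\min(\kappa q,\kappa^4)\,|I|
\]
whenever $r\in[0,1]$ is a fraction with denominator $q\le\exp(\kappa^2)$ and $I$ is an interval of length at least $\exp(-\kappa^2/(\log\kappa)^{C_1})$.
\end{theorem}

\section{Proof Overview}

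\subsection{Projection bound}

Regard a path as the graph of a function with slopes in $[0,1]$. If the graph has slope $\alpha$ where it crosses a line of slope $r$, it stays within unit distance of that line for a time of order $1/|\alpha-r|$. When $r$ has denominator $q$, the crossing should therefore produce about $1/(q|\alpha-r|)$ vertices on the line. The sum of $1/|\alpha-r|$ over all crossings is the density of the projection in direction $r$, so we want this density to be at most about $kq$.

We build the graph in rounds. A round replaces every edge by a finer zigzag with slopes $c\pm\sigma$, and $\sigma$ grows from one round to the next. Increments of size $k^{-2}$ leave room for about $k^2$ rounds. A line of slope $r$ meets the graph $O(1)$ times until the slopes move past $r$, and at that moment the density is about $k^2$. Afterwards a randomly placed zigzag nearly preserves the density in expectation, and the local lemma controls the deviations on all lines at once.

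This plan fails for small $q$. Every round folds the graph across all directions between $c-\sigma$ and $c+\sigma$, and one line can meet new folds in too many rounds. We therefore make only a few rounds with widely separated slopes. Between two of them we run the construction recursively in a short window around each current slope, provided that these windows contain no fraction with small denominator. The recursive rounds create no folds in directions outside their windows. The recursion has depth $O(\log\log k)$, and each depth costs a constant factor.

Replacing segments repeatedly by pieces whose direction drifts slowly is a classical device. It appears in Venetian blind and Kakeya constructions \cite{Falconer,Keich} and in the corrugations of Nash and Kuiper \cite{Nash,Kuiper}. Alternating concentration estimates with the local lemma is the semi-random method, as presented in \cite{MR}.

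\subsection{Lower bound}

To pass to the lattice we cut the graph into blocks, perturb the block endpoints at random, and join them by bridges that depend only on the height difference. This device is taken from \cite{Korsky}. Our bridges are themselves supplied by Theorem \ref{thm:proj}, and we use the device twice. Blocks of length $2^k$ and a union bound dispose of denominators $q\ge2^k$. Blocks of length about $k^{10}$ and the local lemma dispose of the others.

\section{Encoding and Elementary Facts}

As in \cite{Korsky}, we record a path by the number $S_t$ of north steps among its first $t$ steps. The points $(t,S_t)$ are an affine image of the vertices. It thus suffices to construct a long integer sequence, with increments in $\{0,1\}$, whose graph has no $k$ collinear points. A line through two such points has a rational slope $r\in[0,1]$. If $r$ has denominator $q$, consecutive lattice points of the line have abscissas $q$ apart.

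We write $X\ll Y$ for $X=O(Y)$, always with an absolute implied constant. Distances between graphs are measured vertically.

A \emph{polygon} is a continuous function $f$ on a closed interval, together with a finite subdivision of its graph into straight \emph{edges}. An edge $e$ has a horizontal length $|e|$ and a slope $\alpha(e)$. Its \emph{shadow} $\pi_r(e)$ is the half-open interval $[\min,\max)$ of values of $f(t)-rt$ on $e$, which has length $|e|\,|\alpha(e)-r|$. Put
\[
N_r(f;y)=\#\{e:y\in\pi_r(e)\},\qquad
D_r(f;y)=\sum_{e:\,y\in\pi_r(e)}\frac1{|\alpha(e)-r|},
\]
and let $N_r(f)$ and $D_r(f)$ be the maxima over $y$. If no slope equals $r$, then
\begin{equation}\label{eq:density}
\bigl|\{t:f(t)-rt\in I\}\bigr|=\int_I D_r(f;y)\,dy .
\end{equation}
If all slopes lie strictly on one side of $r$, the shadows of the edges partition the shadow of the chord joining the endpoints of $f$.

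\begin{lemma}[Nearby shadows]\label{lem:nearby}
Consider half-open intervals of length at least $\zeta$ with nonnegative weights. Suppose that the intervals containing any one point have total weight at most $U$. Then, for every positive integer $p$, the intervals at distance less than $p\zeta$ from a point $y$ have total weight at most $(2p+1)U$.
\end{lemma}

\begin{proof}
Each of them contains one of the points $y+i\zeta$ with $i\in\Z$ and $|i|\le p$.
\end{proof}

\begin{lemma}[Blocks near a line]\label{lem:blocks}
Let $f$ have slopes in $[0,1]$, let $r\in[0,1]$, and suppose that $|\{t:f(t)-rt\in I\}|\le\rho X$ for all intervals $I$ of length $X$. Cut the domain into blocks of length $X$. Then $f$ comes within $2X$ of a given line of slope $r$ on $O(\rho)$ blocks.
\end{lemma}

\begin{proof}
Throughout each such block, $f$ stays within $3X$ of the line.
\end{proof}

\begin{lemma}[Random endpoints]\label{lem:endpoints}
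Let $h,h'$ be independent, each uniform on $X$ consecutive integers. For every function $\psi$, every real $y$ and every $x\ge1$,
\[
\Pp\bigl(|h+\psi(h'-h)-y|\le x\bigr)\ll x/X.
\]
\end{lemma}

\begin{proof}
There are fewer than $2X$ values of $h'-h$. Each allows $O(x)$ values of $h$, and each pair $(h,h')$ has probability $X^{-2}$.
\end{proof}

We also use two standard tools. \emph{Hoeffding's inequality} \cite{Hoeffding} concerns a sum of independent variables confined to intervals whose squared lengths add up to at most $v^2$. It says that the sum exceeds its mean by more than $v\sqrt L$ with probability at most $e^{-2L}$. The second tool is the Lov\'asz local lemma \cite{EL}, in the form obtained from \cite[Lemma 5.1.1]{AS} by giving each event twice its probability as weight.

\begin{lemma}[Local lemma]\label{lem:lll}
Consider finitely many events, each determined by a nonempty set of variables from an independent family. Suppose that, for each event, the probabilities of all events sharing a variable with it (itself included) sum to at most $1/4$. Then with positive probability none of the events occurs.
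\end{lemma}

\section{The Projection Bound}\label{sec:proj}

\subsection{A random zigzag}

The following replacement fixes the endpoints of an edge and changes its expected density very little, even near those endpoints.

\begin{lemma}[Random zigzag]\label{lem:zigzag}
Let $m$ be sufficiently large, and let $e$ be an edge of length at least $\ell$ and slope $\alpha\in(\alpha^-,\alpha^+)$. Put
\[
\Delta=\alpha^+-\alpha^-,\qquad \eps=\min(\alpha^+-\alpha,\alpha-\alpha^-),
\]
and suppose that $\eps\ge\Delta/(10m)$. There is a random polygon $Z$, with the same endpoints as $e$ and a fixed number of edges, for which the following hold for all $r$ and $y$. Here $d=\min(|\alpha^+-r|,|\alpha^--r|)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The edges of $Z$ have slopes $\alpha^\pm$ and lengths in $[\ell/m^6,\ell]$, and $Z$ is everywhere at distance less than $\eps\ell/m$ from $e$.
\item If $|\alpha-r|\ge\eps/m$, then $N_r(Z)\ll1+\eps/|\alpha-r|$.
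\item If $\alpha^-<r<\alpha^+$ and $d\ge2\eps$, then
\[
\E D_r(Z;y)\le D_r(e;y)+O\left(\frac{\eps}{\Delta d}\right).
\]
\item If $r\notin[\alpha^-,\alpha^+]$ and $d\ge\Delta/3$, then
\[
\E D_r(Z;y)\le\left(1+O\left(\frac{\eps\Delta}{d^2}+\frac{\eps}{md}\right)\right)D_r(e;y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Reflecting $t\mapsto-t$ if necessary, assume that $\alpha^+-\alpha=\eps$. Put $u=\ell/m^3$. Let $a=\alpha^-$ with probability $\eps/\Delta$ and $a=\alpha^+$ otherwise, so that
\begin{equation}\label{eq:moments}
\E a=\alpha,\qquad \E|a-\alpha|\le2\eps,\qquad \E(a-\alpha)^2\le\eps\Delta .
\end{equation}
Independently, let $T$ be uniform on $[u,2u]$. Let $P$ be the polygon with the same endpoints as $e$ whose three edges have lengths $T$, $|e|-3u$, $3u-T$, and whose two outer edges have slope $a$. The slope $\beta$ of the middle edge depends only on $a$, and
\begin{equation}\label{eq:beta}
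|\beta-\alpha|\le\frac{4|a-\alpha|}{m^3}\le\frac{40\eps}{m^2}.
\end{equation}
Cut the middle edge into equal parts of a fixed length $\tau\in[u/m,2u/m]$. Replace each part by a \emph{tooth}, that is, an edge of slope $\alpha^+$ followed by an edge of slope $\alpha^-$. The result is $Z$.

Both edges of a tooth have length at least $\tau\eps/(2\Delta)\ge\ell/(20m^5)$. A tooth lies within $2\eps\tau$ of its base, and $P$ lies within $2u\Delta\le20\eps\ell/m^2$ of $e$. This proves (i).

In (ii), \eqref{eq:beta} gives $|\beta-r|\ge|\alpha-r|/2$. The bases of the teeth have disjoint shadows of length $\tau|\beta-r|$. Hence a line of slope $r$ meets $O(1+\eps/|\alpha-r|)$ teeth, which proves (ii).

In both (iii) and (iv) we have $|\beta-r|\gg d$. Given $a$, the middle parts of $Z$ and $P$ are fixed shapes translated by $T(1,a)$. By \eqref{eq:density}, the expected density of either part at $y$ is the time its projection spends in one fixed interval of length $u|a-r|$, divided by that length. The two parts are within $2\eps\tau$ of each other, so the time for $Z$ exceeds the time for $P$ by at most $4\eps\tau/|\beta-r|$. Therefore
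\begin{equation}\label{eq:average}
\E D_r(Z;y)\le\E D_r(P;y)+O\left(\frac{\eps}{md^2}\right).
\end{equation}

In (iii) we have $\alpha-r\ge d/2$. If $a=\alpha^+$, all slopes of $P$ are at least $\beta>r$, and \eqref{eq:beta} gives $D_r(P;y)\le D_r(e;y)+O(\eps/(m^2d^2))$. The case $a=\alpha^-$ has probability $\eps/\Delta$, and in it $D_r(P;y)\ll1/d$. Now (iii) follows from \eqref{eq:average}, since $\eps\le d$ and $1/m\le10\eps/\Delta$.

In (iv) all slopes lie on one side of $r$, at distance between $d$ and $4d$. We may assume that $y\in\pi_r(e)$, since otherwise both sides vanish. Let $y_1,y_2$ be the distances from $y$ to the two ends of $\pi_r(e)$, and put $\Psi(v)=\Pp(T>v)$. Given $a$, the point $y$ lies in the shadow of an outer edge of $P$ with probability $p(a)$, where
\[
p(x)=\Psi\left(\frac{y_1}{|x-r|}\right)+\Psi\left(\frac{y_2}{|x-r|}\right).
\]
The function $\Psi$ is $(1/u)$-Lipschitz and vanishes beyond $2u$, so $p$ is $O(1/d)$-Lipschitz on $[\alpha^-,\alpha^+]$. We have
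\[
\E D_r(P;y)-\frac1{|\alpha-r|}
=\E\left[p(a)\left(\frac1{|a-r|}-\frac1{|\alpha-r|}\right)\right]
+O\left(\frac{\E|\beta-\alpha|}{d^2}\right).
\]
The quantity in square brackets is a fixed multiple of $a-\alpha$ plus $O((a-\alpha)^2/d^3)$. By \eqref{eq:moments} and \eqref{eq:beta}, the right side is $O(\eps\Delta/d^3+\eps/(m^3d^2))$. Together with \eqref{eq:average} and $D_r(e;y)\ge1/(4d)$, this proves (iv).
\end{proof}

\subsection{Windows and rounds}

Fix $\kappa$ and $c$ as in Theorem \ref{thm:proj}. Define
\[
w_0=\frac1{100},\qquad m_j=\left\lfloor(\kappa^2w_j)^{1/100}\right\rfloor,\qquad w_{j+1}=\frac{w_j}{16m_j},
\]
and let $H$ be the first index with $m_H<(\log\kappa)^B$, where $B$ is a large constant. Since $\kappa^2w_{j+1}\le(\kappa^2w_j)^{0.99}$, we have $H\ll\log\log\kappa$, uniformly in $B$. No implied constant below depends on $B$. We can therefore fix $B$ so large that \emph{every quantity of the form $e^{O(H)}$ arising below is at most $m_j$ for all $j<H$}. For $j<H$ and large $\kappa$ we also have
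\begin{equation}\label{eq:m}
m_j\ge\log\kappa,\qquad m_j^{0.98}\le m_{j+1}\le m_j/80 .
\end{equation}

A \emph{window of depth $j$} is an interval $W=[x-w_j,x+w_j]$, and its \emph{core} is the concentric interval of radius $2w_j/3$. For $1\le i\le m_j$, its two \emph{children of index $i$} are the windows of depth $j+1$ with centers
\[
x\pm\sigma_{j,i},\qquad \sigma_{j,i}=4(m_j+i)w_{j+1}\in(w_j/4,\,w_j/2].
\]
The children are disjoint and lie in the core of $W$. We use only the \emph{root} $[c-w_0,c+w_0]$ and its descendants, so distinct windows of the same depth are disjoint. Put
\[
Q_j=(2^{H+7}w_j)^{-1/2}.
\]

Let $\W$ be a family of $2^j$ windows of depth $j<H$, and suppose that every slope of the current polygon is the center of a member of $\W$. To \emph{run} $\W$, do the following for $i=1,\ldots,m_j$.
\begin{enumerate}
\item For each $W\in\W$, with center $x$, replace every edge whose slope lies in $W$ by a zigzag with slopes $x\pm\sigma_{j,i}$. This is one \emph{round}, of depth $j$. We also call it round $i$ of each $W\in\W$.
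\item The new slopes are the centers of the $2^{j+1}$ children of index $i$. If $j+1<H$, if $i<m_j$, and if none of these children contains a fraction with denominator at most $Q_{j+1}$, run this family of children before continuing.
\end{enumerate}
Start from the single edge $f_0(t)=ct$ and run the family consisting of the root. Let $f_s$ be the polygon after $s$ rounds, and let $s_*$ be the total number of rounds. A window is \emph{opened} if it belongs to a family that is run. The order of the rounds and the set of opened windows do not depend on which zigzags are chosen. Children of the last index are never opened, so the depths of consecutive rounds differ by at most one.

If round $s$ has depth $j$, we take its zigzags from Lemma \ref{lem:zigzag} with $m=m_j$ and $\ell=\ell_{s-1}$, where $\ell_{-1}=\ell_0=1$ and $\ell_s=\ell_{s-1}/m_j^6$. The edges of $f_s$ then have lengths in $[\ell_s,\ell_{s-1}]$. To check the hypothesis of the lemma, note that $w_j/2\le\Delta\le w_j$. For $i=1$ we have $\eps=\Delta/2$. For $i\ge2$ the old slopes lie in the children of index $i-1$, so $3w_{j+1}\le\eps\le5w_{j+1}$. In both cases $\eps\ge\Delta/(10m_j)$.

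Write $\eps_s$ for the upper bound on $\eps$ just given, namely $\Delta/2$ or $5w_{j+1}$. The sum of $\eps_s$ over the $m_j$ rounds of one window is at most $w_j$.

\begin{lemma}[Number of rounds]\label{lem:rounds}
There is an absolute constant $C_1$ such that $s_*\ge\kappa^2/(\log\kappa)^{C_1}$.
\end{lemma}

\begin{proof}
Distinct fractions with denominators at most $Q$ differ by at least $Q^{-2}$. A window of depth $j$ therefore contains at most $2w_jQ_{j+1}^2+1=2^{-H-2}m_j+1$ fractions with denominator at most $Q_{j+1}$. Each of them rules out at most one index $i$. In a run of depth $j<H-1$, at most $m_j/4+2^H+1\le m_j/2$ indices thus fail to start a recursive run. Hence
\[
s_*\ge\prod_{j<H}\frac{m_j}2=\frac{w_0}{32^Hw_H}.
\]
Finally, $\kappa^2w_H\le(2(\log\kappa)^B)^{100}$ and $32^H=(\log\kappa)^{O(1)}$.
\end{proof}

\subsection{A direction until it is passed}

Fix a fraction $r\in[0,1]$ with denominator $q\le\exp(\kappa^2)$. Round $i$ of $W$ \emph{passes} $r$ if $r$ lies strictly between the two children of index $i$. In this subsection and the next we assume that some round passes $r$, and we let $b=b(r)$ be the first such round. Let
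\[
V_0\supset V_1\supset\cdots\supset V_g
\]
be the opened windows containing $r$, where $V_j$ has depth $j$. Note that $g<H$.

For $j<g$, the rounds of $V_j$ that pass $r$ are exactly those after the run of $V_{j+1}$. Once a round of $V_g$ passes $r$, so do all its later rounds. Thus $b$ is either a round of $V_g$ or the first round after the run of $V_g$. In particular, every $V_j$ is opened before round $b$, and each later round of any $V_j$ passes $r$ and has index $i\ge2$.

For an opened window $W$ of depth $j$ with $r\notin W$, let $d_W$ be the distance from $r$ to its core. Then
\begin{equation}\label{eq:dW}
d_W\ge\tfrac13\max(w_j,w_{g+1}).
\end{equation}
This is clear for $j\le g+1$. A deeper window lies in the core of an opened window of depth $g+1$, which does not contain $r$.

\begin{lemma}[Separation]\label{lem:sep}
If $s\ge b$, no slope of $f_s$ is the center of a window containing $r$. If $s\ne b-1$, every slope of $f_s$ is at distance at least $w_{g+1}/3$ from $r$.
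\end{lemma}

\begin{proof}
Every slope is the center of the root or of a child of an opened window, and it occurs in only one $f_s$. If that window contains $r$, it is some $V_j$ or an unopened child of $V_g$. The centers of the $V_j$ occur before round $b$. In the case of an unopened child, the next round is the first to pass $r$. This proves the first claim.

If the window does not contain $r$, the argument for \eqref{eq:dW} gives the required distance. For $j<g$, the center of $V_j$ is at distance at least $w_j/4$ from $r$, because $r$ lies in a child of $V_j$. If the center of $V_g$ is within $w_{g+1}/3$ of $r$, then round $1$ of $V_g$ passes $r$, so that center occurs in $f_{b-1}$. The center of an unopened child containing $r$ also occurs in $f_{b-1}$, as shown above.
\end{proof}

\begin{lemma}[Density at the passage]\label{lem:passage}
For every choice of zigzags,
\[
N_r(f_s)\le m_g\quad(s<b),\qquad D_r(f_b)\le\frac{m_g^{26}}{w_{g+1}}.
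\]
\end{lemma}

\begin{proof}
Replacing an edge with $r\notin[\alpha^-,\alpha^+]$ does not change $N_r(\,\cdot\,;y)$. Before round $b$, the case $r\in[\alpha^-,\alpha^+]$ arises only in a round $s$ of some $V_j$ in which $r$ lies in one of the two new children. This happens at most once for each $j$.

In such a round, every old slope $\alpha\in V_j$ satisfies $|\alpha-r|\ge2\eps_s/5$. Each zigzag therefore has $N_r(Z)\ll1$ by Lemma \ref{lem:zigzag}(ii). It also stays within less than $\eps_s\ell_{s-1}/m_j$ of its edge, and the shadows of the old edges in $V_j$ are at least this long. By Lemma \ref{lem:nearby}, the round multiplies $N_r$ by $O(1)$. Hence $N_r(f_s)\le e^{O(H)}\le m_g$ for $s<b$.

Put $m=m_g$ and $w=w_{g+1}$. By Lemma \ref{lem:sep}, each edge of $f_b$ contributes at most $3/w$ to the density. If $b=1$, then $g=0$ and $f_b$ has at most $m^6$ edges, which suffices.

Suppose that $b\ge2$. Round $b$ has depth at least $g-1$, so rounds $b-1$ and $b-2$ have depths at least $g-2$ and $g-3$. By \eqref{eq:m}, the parameters $m_j$ of these rounds are at most $m^{1.1}$. An edge of $f_{b-2}$ thus splits into at most $\ell_{b-3}/\ell_b\le m^{20}$ edges of $f_b$. The shadows of the edges of $f_{b-2}$ have length at least $\zeta=w\ell_{b-2}/3$, by Lemma \ref{lem:sep}. In rounds $b-1$ and $b$ we have $\eps_s\le(16m^{1.1})^3w$, so these rounds move the polygon by less than $m^4\zeta$. Lemma \ref{lem:nearby} now gives
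\[
D_r(f_b)\le(2m^4+1)\cdot m\cdot m^{20}\cdot\frac3w\le\frac{m^{26}}w. \qedhere
\]
\end{proof}

\subsection{A direction after it is passed}

We define the bounds $\rho_s=\rho_s(r)$ that we shall maintain for $s\ge b$. Put
\[
L=10\log(\kappa q),\qquad \rho_b=\frac{Lm_g^{26}}{w_{g+1}}.
\]
Consider a round $s>b$, of depth $j$ and with family $\W$. If $r$ lies in a member of $\W$, that member is $V_j$ and the round passes $r$. In this case let $d>w_{j+1}$ be the distance from $r$ to the nearer of the two new slopes in $V_j$. Call the round \emph{exceptional} if $d\le10w_{j+1}$. Each $V_j$ has at most three exceptional rounds.

Put $\gamma_s=1$ for an exceptional round, and otherwise put
\[
\gamma_s=\sum_{\substack{W\in\W\\ r\notin W}}
\left(\frac{\eps_sw_j}{d_W^2}+\frac{\eps_s}{m_jd_W}+\sqrt{\frac L{\rho_b}}\,\frac{w_j}{d_W^{3/2}}\right)
+\chi_s\left(\frac1{m_j}+\sqrt{\frac{L}{\rho_bw_{j+1}}}\right),
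\]
where $\chi_s=1$ if $r$ lies in a member of $\W$ and $\chi_s=0$ otherwise. Finally, set
\[
\rho_s=(1+C_2\gamma_s)\rho_{s-1},
\]
where $C_2$ is an absolute constant determined by the proof of Lemma \ref{lem:round}.

\begin{lemma}[Total growth]\label{lem:growth}
For $b\le s\le s_*$ we have $\rho_s\le\min(\kappa q,\kappa^4)$.
\end{lemma}

\begin{proof}
Fix a depth $j$. The opened windows of that depth are disjoint, so the numbers $d_W$ are $2w_j$-separated on each side of $r$. Summing over those not containing $r$, and using \eqref{eq:dW} and $w_j\ge\kappa^{-2}$, we get
\[
\sum_W\frac{w_j^2}{d_W^2}\ll1,\qquad
\sum_W\frac{w_j}{d_W}\ll\log\kappa\le m_j,\qquad
\sum_W\frac{w_j}{d_W^{3/2}}\ll\frac1{\sqrt{\max(w_j,w_{g+1})}}.
\]
Each window has $m_j$ rounds, whose values of $\eps_s$ sum to at most $w_j$. The terms with $\chi_s=1$ come only from $V_j$, with $j\le g$. The sum of $\gamma_s$ over all rounds of depth $j$ is therefore
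\[
\ll1+\left(\frac{m_j^2\,w_{g+1}}{m_g^{26}\max(w_{j+1},w_{g+1})}\right)^{1/2}\ll1 .
\]
For the last step, \eqref{eq:m} gives $m_j\le m_g^{1.1}$ if $j\ge g-3$, and $w_{j+1}/w_{g+1}\ge m_{j+1}m_{j+2}m_{j+3}\ge m_j^2$ otherwise. Summing over $j$ yields
\[
\rho_s\le e^{O(H)}\rho_b\le m_g\rho_b=\frac{16Lm_g^{28}}{w_g}.
\]

By definition, $w_g^{-1/2}\le\kappa m_g^{-50}$. As $L\le20\kappa^2$, it follows that $\rho_s\le\kappa^4$.

It remains to show that $\rho_s\le\kappa q$ when $q\le\kappa^3$. In that case $L\le40m_g$. If $g\ge1$, then $q>Q_g$ because $V_g$ was opened, so $w_g^{-1/2}\le m_gq$. This inequality is trivial for $g=0$. Multiplying our two bounds for $w_g^{-1/2}$ gives $\rho_s\le640\,m_g^{-20}\kappa q\le\kappa q$.
\end{proof}

In the next lemma, $r$ ranges over all fractions in $[0,1]$ with denominator at most $\exp(\kappa^2)$.

\begin{lemma}[One round]\label{lem:round}
Suppose that $D_r(f_{s-1})\le\rho_{s-1}(r)$ for all $r$ with $b(r)<s$. Then the zigzags of round $s$ can be chosen so that $D_r(f_s)\le\rho_s(r)$ for all these $r$.
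\end{lemma}

\begin{proof}
Choose the zigzags $Z_e$ independently for the edges $e$ of $f_{s-1}$. Let the round have depth $j$ and family $\W$. Fix $r$ and $y$, put $\rho=\rho_{s-1}(r)$, and write
\[
D_r(f_s;y)=\sum_eX_e(y),\qquad X_e(y)=D_r(Z_e;y).
\]
We say that $e$ belongs to the window of $\W$ containing its slope.

\emph{Windows $W$ not containing $r$.} For an edge of $W$, the variable $X_e(y)$ vanishes unless $y\in\pi_r(e)$. All old and new slopes in $W$ are at distance between $d_W$ and $5d_W$ from $r$. Thus $X_e(y)\le5D_r(e;y)$, and at most $5\rho d_W$ edges of $W$ have $y$ in their shadow. For each of them, $X_e(y)$ lies in a fixed interval of length $w_j/d_W^2$. Its mean is bounded by Lemma \ref{lem:zigzag}(iv), which applies because $d_W\ge w_j/3\ge\Delta/3$.

\emph{The window $V_j$, if it is in $\W$.} We claim that $O(\rho d)$ edges of $V_j$ have $y$ in their shadow. Their slopes lie in the two children of index $i-1$, where $i\ge2$ is the index of the round.

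Slopes in the child nearer to $r$ are within $5d$ of $r$, so at most $5\rho d$ of the edges in question come from that child. Slopes in the other child all lie on one side of $r$, so the corresponding edges all cross the line in the same direction. Upward and downward crossings alternate along a continuous graph. (It is enough to check this when the line contains no vertex, since the counts are right-continuous in $y$.) The number of these edges therefore exceeds the number of all other crossing edges by at most one.

Finally, the number of crossing edges outside $V_j$ has not changed since $V_j$ was opened, because the other windows of $\W$ do not contain $r$. By Lemma \ref{lem:passage}, that number is at most $m_g\le\rho d$. The claim follows.

The old slopes in $V_j$ are centers of children or grandchildren of $V_j$, and these windows do not contain $r$ by Lemma \ref{lem:sep}. Hence \eqref{eq:m} gives $|\alpha(e)-r|\ge5w_{j+1}/m_j=\eps_s/m_j$. The shadows of the edges of $V_j$ thus have length at least $\zeta=\eps_s\ell_{s-1}/m_j$, and $X_e(y)=0$ unless $\pi_r(e)$ is at distance less than $\zeta$ from $y$. By Lemma \ref{lem:nearby} and the claim, the edges satisfying this last condition number $O(\rho d)$, and the sum of $1/|\alpha(e)-r|$ over them is at most $3\rho$. Lemma \ref{lem:zigzag}(ii) and $\eps_s\le5d$ give
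\begin{equation}\label{eq:crude}
X_e(y)\ll\frac1d+\frac1{|\alpha(e)-r|}.
\end{equation}

If the round is exceptional for $r$, these estimates show that $D_r(f_s)\ll\rho$ for every outcome, as required.

Otherwise $d>2\eps_s$ and $|\alpha(e)-r|\ge d/2$ for every edge of $V_j$. Then \eqref{eq:crude} gives $0\le X_e(y)\ll1/d$, and Lemma \ref{lem:zigzag}(iii) gives $\E X_e(y)\le D_r(e;y)+O(1/(m_jd))$. Summing over $V_j$, the mean exceeds the old contribution by $O(\rho/m_j)$, and the squared ranges add up to $O(\rho/d)$.

\emph{Concentration.} Suppose that the round is not exceptional for $r$. We have shown that, for every $y$, the sum $\sum_eX_e(y)$ has mean at most $\mu=(1+O(\gamma_s))\rho$. Its terms are confined to intervals whose squared lengths add up to at most $v^2$, where $v$ does not depend on $y$ and
\[
v^2\ll\rho\Biggl(\sum_{\substack{W\in\W\\ r\notin W}}\frac{w_j^2}{d_W^3}+\frac{\chi_s}{w_{j+1}}\Biggr).
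\]
Since $\rho\ge\rho_b$, we have $v\sqrt L\ll\gamma_s\rho$. We choose $C_2$ to cover the exceptional case and to ensure that $\mu+v+v\sqrt L\le\rho_s$.

Partition the $y$-axis into intervals $I=[y_0,y_0+\ell_{s-2})$. Let $E_{r,I}$ be the event that $D_r(f_s;y)>\rho_s$ for some $y\in I$. The shadows of $e$ and of $Z_e$ lie within $\ell_{s-2}$ of the projection of the left endpoint of $e$. Call $e$ \emph{relevant} to $I$ if this range meets $I$. The event $E_{r,I}$ is determined by the zigzags of the relevant edges, and we ignore intervals that have none.

Each edge is relevant to $O(1)$ intervals. By \eqref{eq:density} and Lemma \ref{lem:growth}, the number of edges relevant to $I$ is
\[
O(\rho\,\ell_{s-2}/\ell_{s-1})=O(\kappa^4m_0^6)\le\kappa^5 .
\]
Each zigzag has at most $m_0^{12}+1\le\kappa$ vertices.

The maximum of $D_r(f_s;y)$ over $I$ is attained at $y_0$ or at the projection of a vertex of a relevant zigzag. For a given vertex, condition on its zigzag. This fixes $y$, and the corresponding term exceeds its unconditional mean at that $y$ by at most $v$. Applying Hoeffding's inequality to the remaining terms, we obtain
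\[
\Pp(E_{r,I})\le(\kappa^6+1)e^{-2L}\le2\kappa^{-14}q^{-20}.
\]
There are at most $2q$ fractions in $[0,1]$ with denominator $q$. The events sharing a zigzag with a given event therefore have total probability $O(\kappa^5\sum_q q\cdot\kappa^{-14}q^{-20})<1/4$. Lemma \ref{lem:lll} gives a choice for which none of them occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Choose the zigzags round by round using Lemma \ref{lem:round}. A direction enters the induction at round $b(r)$, where Lemma \ref{lem:passage} gives $D_r(f_b)\le\rho_b$ regardless of the choices made. Let $f=f_{s_*}$. Its endpoints are those of $f_0$, and its slopes lie in the root. If some round passes $r$, the required bound follows from Lemmas \ref{lem:sep} and \ref{lem:growth} and from \eqref{eq:density}.

If no round passes $r$, then $|r-c|\ge\sigma_{0,m_0}-w_1$. The slopes of $f_{s_*-1}$ are within $\sigma_{0,m_0-1}+w_1$ of $c$, so they lie on one side of $r$ at distance at least $2w_1$. Hence $D_r(f_{s_*-1})\le1/(2w_1)\le\kappa/3$. The last round moves the polygon by at most $\ell_{s_*-1}\le e^{-s_*}$. Thus $|\{t:f(t)-rt\in I\}|\le\kappa|I|$ whenever $|I|\ge e^{-s_*}$, and Lemma \ref{lem:rounds} finishes the proof.
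\end{proof}

\section{The Lower Bound}

Let $K$ be a large absolute constant, to be chosen below, and let $k$ be large in terms of $K$. Put
\[
\kappa=\lfloor k/K\rfloor,\qquad
\rho(q)=\min(\kappa q,\kappa^4),\qquad
\delta=\exp\left(-\frac{\kappa^2}{(\log\kappa)^{C_1}}\right).
\]
Let $M=2^k$, let $R$ be the power of two in $[k^{10},2k^{10})$, and let $n=M\lfloor1/\delta\rfloor$. Then $R$ divides $M$, and
\[
M\delta\le1,\qquad n\le\exp(\kappa^2),\qquad \log n=o(k^2).
\]
For each $c\in[0,1]$, fix a function $\varphi_c$ given by Theorem \ref{thm:proj} with parameter $\kappa$. All slopes $r$ below are fractions in $[0,1]$, and $q$ denotes the denominator of $r$. Blocks are closed on the left and open on the right.

\subsection{Large denominators}

\begin{lemma}[An intermediate graph]\label{lem:G}
There is a polygon $G$ on $[0,n]$, with slopes in $[0.22,0.78]$, that has the following properties.
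\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q\le n$ and $|I|=R$, then $|\{t:G(t)-rt\in I\}|\ll\rho(q)R$.
\item If $q\ge M$, every line of slope $r$ contains fewer than $k$ lattice points $(t,y)$ with $0\le t<n$ and $|G(t)-y|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(t)=n\varphi_{1/2}(t/n)$, and cut $[0,n)$ into blocks of length $M$. Since $n\delta\le M$, Theorem \ref{thm:proj} and Lemma \ref{lem:blocks} show that $F$ comes within $2M$ of a line with $q\le n$ on only $O(\rho(q))$ blocks.

Let the $u_i$ be independent and uniform on $\{1,\ldots,M/128\}$. Define
\[
h_i=\left\lfloor F(iM)+(-1)^i\frac M8\right\rfloor+u_i,\qquad
\beta_i=\frac{h_{i+1}-h_i}M,
\]
and put
\[
G(iM+t)=h_i+M\varphi_{\beta_i}(t/M)\qquad(0\le t\le M).
\]
Each $\beta_i$ is within $0.02$ of $1/4$ or of $3/4$. On each block, the slopes of $G$ therefore lie in $[0.22,0.28]$ or in $[0.72,0.78]$. Moreover $|G-F|\le M$.

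Property (a) holds for every outcome. If $r\in[0.4,0.6]$, then $O(\rho(q))$ blocks contribute. On each of them $G(t)-rt$ is monotone with derivative at least $0.1$ in absolute value, so each contributes at most $10R$. For other $r$, the function $F(t)-rt$ is monotone with derivative at least $0.09$ in absolute value, so $O(1)$ blocks contribute. Each contributes at most $\rho(q)R$ by Theorem \ref{thm:proj}, since $R/M\ge\delta$.

For (b) it suffices to consider the $O(n^4)$ lines through two lattice points of $[0,n]\times[-n,2n]$. Such a line has $q\le n$. If $q\ge M$, it has at most one lattice point over each block, and only $O(\kappa^4)$ blocks, determined by $F$, can contribute. By Lemma \ref{lem:endpoints}, each contributes with probability $O(R/M)$. Blocks whose indices have the same parity are independent, and if $k$ blocks contribute, then at least $k/2$ of them have the same parity. The probability that (b) fails is therefore at most
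\[
O(n^4)\bigl(O(\kappa^4R/M)\bigr)^{k/2}\le O(n^4)\,2^{-k^2/4}<1. \qedhere
\]
\end{proof}

\subsection{From the graph to a path}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $G$ as in Lemma \ref{lem:G}, and cut $[0,n)$ into blocks of length $R$. For $c\in[0,1]$, fix a function $\psi_c$ given by Theorem \ref{thm:proj} with the smaller parameter $\kappa'=\lceil\log k\rceil$. For large $k$, that theorem covers all $q\le R$ and all intervals of length at least $1/R$.

Let the $v_i$ be independent and uniform on $\{1,\ldots,R/16\}$. Put $z_i=\lfloor G(iR)\rfloor+v_i$ and $c_i=(z_{i+1}-z_i)/R$, so that $c_i\in[0.15,0.85]$. Define
\[
S_{iR+t}=z_i+\left\lfloor R\,\psi_{c_i}(t/R)\right\rfloor\qquad(t=0,1,\ldots,R).
\]
The definitions agree at the ends of the blocks. The increments of $S$ lie in $\{0,1\}$, because $0<\psi_{c_i}'<1$. Also $|S_t-G(t)|\le R$ for all $t$.

Call a lattice point $(t,y)$ \emph{available} if $0\le t<n$ and $|G(t)-y|\le R$. Whether an available point is visited depends only on the two variables $v_i$ at the ends of its block. By Lemma \ref{lem:endpoints}, it is visited with probability $O(1/R)$.

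Let $Y$ be the number of points $(t,S_t)$, $0\le t<n$, on a given line. If $q\ge M$, then $Y<k$ by Lemma \ref{lem:G}(b). If $q<M$, then Lemmas \ref{lem:G}(a) and \ref{lem:blocks} show that the line has available points in $O(\rho(q))$ blocks.

Suppose first that $q\le R$. The line has at most $2R/q$ lattice points over each block, so
\[
\E Y\ll\kappa q\cdot\frac Rq\cdot\frac1R=\kappa .
\]
Choose $K$ so that $\E Y\le k/20$.

Each block contributes at most $\Lambda=3\kappa'^4$ to $Y$. Indeed, if the vertex at time $iR+t$ is on the line, then $R\psi_{c_i}(x/R)-rx$ lies in an interval of length $3$ for all $x\in[t,t+1]$. This interval does not depend on $t$, so Theorem \ref{thm:proj} gives the bound.

The contribution $Y'$ of the blocks of one parity is a sum of independent variables in $[0,\Lambda]$. As $e^x\le1+2x$ on $[0,1]$, we have $\E e^{Y'/\Lambda}\le e^{2\E Y'/\Lambda}$. Markov's inequality now gives
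\[
\Pp(Y\ge k)\le2\exp\left(\frac{k/10-k/2}{\Lambda}\right)\le e^{-\sqrt k}.
\]

Suppose next that $R<q<M$. Each block has at most one lattice point of the line. Splitting by parity again gives
\[
\Pp(Y\ge k)\le2\bigl(O(\kappa^4/R)\bigr)^{k/2}\le k^{-2k}.
\]

We apply Lemma \ref{lem:lll} to the events $\{Y\ge k\}$, for the lines with $q<M$ that contain an available point. Each event depends on $O(\kappa^4)$ variables. A variable $v_i$ affects two blocks, which contain $O(R^2)$ available points, so it is involved in $O(R^2)$ events of each slope. There are $O(R^2)$ slopes with $q\le R$ and $O(4^k)$ slopes with $q<M$. The sum in Lemma \ref{lem:lll} is thus
\[
O\left(\kappa^4R^2\left(R^2e^{-\sqrt k}+4^kk^{-2k}\right)\right)=o(1).
\]
Hence some outcome has no $k$ collinear points among $(t,S_t)$, $0\le t<n$. After a translation this is a north-east path with $n-1$ moves, and
\[
\log A(k)\ge\log(n-1)\ge\frac{\kappa^2}{(\log\kappa)^{C_1}}\ge\frac{k^2}{(\log k)^{C_1+1}}. \qedhere
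\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
For all large $i$, let $\Gamma_i$ be the path given by Theorem \ref{thm:main} for $k=2^i$, and concatenate these paths in order. If the $n$th vertex lies in $\Gamma_i$, then every line contains at most $\sum_{j\le i}2^j<2^{i+1}$ of the first $n$ vertices. For large $n$ these vertices include all of $\Gamma_{i-1}$, so $\log n\ge4^{i-1}/i^C$. It follows that $2^{i+1}\le\sqrt{\log n}\,(\log\log n)^{O(1)}$.
\end{proof}

\section{Limitations of the Present Methods}

It remains open whether $\log A(k)=\Theta(k^2)$. The constant $C$ that our proof gives is large, and we have not tried to optimize it. The following heuristic suggests that optimization alone would not remove the logarithm.

A direction in a window of depth $g$ can acquire density of order $1/w_{g+1}$, while its denominator may be as small as about $w_g^{-1/2}$. Keeping the density below $\kappa q$ then requires roughly
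\[
\kappa^2w_g\le(\kappa^2w_{g+1})^2 .
\]
About $\log_2\log\kappa$ depths are therefore needed to descend from $w_0\asymp1$ to windows of radius near $\kappa^{-2}$. Each depth doubles the number of disjoint windows in use at one time, so a schedule fixed in advance loses a factor of about $\log\kappa$ in the number of rounds. Avoiding this loss seems to require windows chosen separately for each edge, according to the density already present on the lines through it.

\end{document}
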